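\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Cone}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of uniqueness of Allen--Cahn minimizers]
{A short proof of the uniqueness theorem for Allen--Cahn
global minimizers asymptotic to the Simons cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

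\begin{abstract}
Lee and Sarnataro recently showed that, for $m\ge4$, the saddle-shaped
solution of the Allen--Cahn equation in $\R^{2m}$ minimizes the energy, and
that up to sign no other global minimizer has a nodal set approaching the
Simons cone faster than the Hardt--Simon leaves. We give a short proof of
this theorem by minimizing in balls with a small constant forcing term.
The proof needs no asymptotic expansions, no moving planes, and neither the
solutions of Pacard and Wei nor the minimizers of Liu, Wang, and Wei.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent This paper concerns entire solutions of the Allen--Cahn equation
\begin{equation}\label{eq:AC}
-\Delta u=u-u^3\qquad\text{in }\R^n
\end{equation}
that minimize the associated energy
\[
\E(u;D)=\int_D\Bigl(\frac12|\nabla u|^2+W(u)\Bigr)dx,
\qquad W(u)=\frac14(1-u^2)^2.
\]
A function $u$ is a \emph{global minimizer} if, in each smooth bounded
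domain $D$, no function in $C^1(\overline D)$ with the same boundary values
has smaller energy.

Savin~\cite{Savin} proved that bounded global minimizers depend on one
variable when $n\le7$. In higher dimensions there are nonflat
area-minimizing cones, the first example being due to Bombieri, De Giorgi,
and Giusti~\cite{BDG}: the Simons cone
\[
\Cone=\{(x',x'')\in\R^m\times\R^m:|x'|=|x''|\},\qquad m\ge4.
\]
Its counterpart for \eqref{eq:AC} is the \emph{saddle-shaped solution}. This
is a bounded solution which depends only on $|x'|$ and $|x''|$, changes sign
when they are exchanged, and is positive where $|x'|>|x''|$. Cabr\'e and
Terra constructed it in~\cite{CT09}, and in~\cite{CT10} they studied its
monotonicity and asymptotics and asked whether it is a global minimizer in
high dimensions. Cabr\'e~\cite{Cabre} proved that it is unique, and that it
is stable for $m\ge7$. Stability for $m=4,5,6$ is the subject of the work of
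Liu, Wang, and Wei~\cite{LWWstab}.

In another direction, Pacard and Wei~\cite{PW} built stable solutions near
the leaves of the Hardt--Simon foliation~\cite{HS}. With these as barriers,
Liu, Wang, and Wei~\cite{LWW} obtained global minimizers whose nodal sets are
asymptotic to $\Cone$. Lee and Sarnataro~\cite{LS} then joined the two
directions. They proved a uniqueness theorem which identifies one of the
minimizers of~\cite{LWW} with the saddle-shaped solution, and so answered the
question of Cabr\'e and Terra.

We give a simpler proof of the theorem of Lee and Sarnataro, covering both
existence and uniqueness for every $m\ge4$. Apart from standard elliptic
theory, it quotes only two classical Liouville theorems, which hold in all
dimensions and are stated in Lemma~\ref{lem:liouville}.

\subsection*{Setup and main results}
Throughout, $m\ge4$ and $n=2m$. We write points of $\R^n$ as
$x=(x',x'')=(r\theta_1,s\theta_2)$, with $r,s\ge0$ and
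$\theta_1,\theta_2\in\Sph^{m-1}$, and use the coordinates
\[
\rho=\frac{r+s}{\sqrt2},\qquad t=\frac{r-s}{\sqrt2}.
\]
Then $\Cone=\{t=0\}$, $|t|\le\rho$, and $|x|^2=\rho^2+t^2$. The invariant
Jacobi fields of $\Cone$ are spanned by $\rho^{-\alpha}$ and $\rho^{-\beta}$,
where $\alpha<\beta$ are the roots of $\gamma^2-(n-3)\gamma+n-2$. All that we
need to know about these numbers is that
\begin{equation}\label{eq:exponents}
1<\alpha\le2,\qquad \alpha+\beta=n-3,\qquad
\beta(\beta+1)=(n-2)(\beta-1).
\end{equation}

\begin{definition}[{\cite[Definition~1.1]{LS}}]\label{def:moduli}
A global minimizer $u:\R^n\to(-1,1)$ belongs to $\M_0$ if there is a
continuous function $f_u(\rho,\theta_1,\theta_2)$, defined for large $\rho$
and with $|f_u|<\rho/2$, such that $\sgn u=\sgn(t-f_u)$ for large $\rho$ and
\[
\lim_{\rho\to\infty}\ \sup_{\theta_1,\theta_2}\
\rho^\alpha|f_u(\rho,\theta_1,\theta_2)|=0.
\]
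\end{definition}

No symmetry of $u$ is assumed in this definition.

\begin{theorem}[{Lee--Sarnataro \cite[Theorem~1.2]{LS}}]\label{thm:main}
The class $\M_0$ has exactly one element $U$. It is invariant under
$O(m)\times O(m)$, it satisfies $U(r,s)=-U(s,r)$, and it is positive on
$\{r>s\}$ and negative on $\{r<s\}$.
\end{theorem}

There is only one saddle-shaped solution in each even
dimension~\cite[Theorem~1.2]{Cabre}. As in~\cite{LS}, the theorem therefore
has the following consequence.

\begin{corollary}
For $m\ge4$, the solution of Cabr\'e and Terra is a global minimizer.
\end{corollary}

\subsection*{Method of the proof}
The proof in~\cite{LS} starts from the minimizers of~\cite{LWW}. Moving
planes and refined expansions at infinity show that they are symmetric and
ordered, and a limit of them is the largest element of $\M_0$. Let $S$ and
$T$ be the odd and even parts of this element with respect to $t$. Lee and
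Sarnataro determine the signs of $S_\rho$, $S_t$, $T_\rho$, $T_t$ on
$\{t>0\}$, insert them into the conservation laws of a relative
stress--energy tensor, and reach a differential inequality that forces
$T=0$. Both the signs and the last step use the decay $T=O(\rho^{-\beta})$.
A large part of their paper is devoted to the analysis at infinity.

We keep their decomposition, their sign pattern, and their tensor, but apply
them to a problem in a ball $B_L$. Let $v$ be an energy-minimizing solution of
\[
-\Delta v=v-v^3+\varepsilon\qquad\text{in }B_L
\]
with odd boundary values, where $\varepsilon>0$ is a constant. The argument
has three parts.

First, the four signs follow together from one variational observation. Since
the forcing is constant, $\nabla v$ minimizes the second variation among
vector fields with its boundary values, and imposing the desired signs does
not increase the second variation (Proposition~\ref{prop:signs}).

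Second, we test the tensor against the single vector field
$\rho^{-\beta}\nabla t-t\nabla(\rho^{-\beta})$, a weighted combination of the
two multipliers used in~\cite{LS}. This bounds an integral measuring the
failure of $v$ to be odd by $C\varepsilon L^{\alpha+2}$
(Proposition~\ref{prop:energy}). Letting $\varepsilon\to0$ and then
$L\to\infty$ already produces a saddle-shaped global minimizer $U$. With $U$
as boundary datum, the same bound shows that $v\to U$ whenever
$L\to\infty$ and $\varepsilon L^{\alpha+2}\to0$.

Third, the forcing acts like a prescribed mean curvature, and it moves the
nodal set of $v$ off the cone by at least $c\varepsilon L^2$ near
$\partial B_{L/2}$. The nodal set of any $u\in\M_0$ is within $o(L^{-\alpha})$
of the cone there. Hence a forcing $\varepsilon=o(L^{-\alpha-2})$ is enough to
give $u\le v$ in $B_{L/2}$ (Proposition~\ref{prop:ordering}). This is exactly
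the range allowed by the second part, so $u\le U$, and reflection gives
$u\ge U$.

The further results of~\cite{LS}, on minimizers with a nonzero coefficient of
$\rho^{-\alpha}$ and on expansions at infinity, are neither used nor reproved
here.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} recalls some standard facts. The three parts above
are carried out in Sections~\ref{sec:signs}, \ref{sec:energy},
and~\ref{sec:ordering}, and Section~\ref{sec:main} puts them together. A few
direct computations are left to Appendix~\ref{app:computations}.

\subsection*{AI disclosure}
This paper, including its proofs, was written by an AI system. No step relies
on computer algebra or numerical computation.

\subsection*{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item[-] \emph{Invariant} means $O(m)\times O(m)$-invariant. Invariant
functions are also regarded as functions on the planar sector
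$\{|t|\le\rho\}$.
\item[-] $v^*(x',x'')=v(x'',x')$ and $\bar v=-v^*$. An invariant function is
\emph{odd} if $v^*=-v$ and \emph{even} if $v^*=v$.
\item[-] $\Omega=\{t>0\}$, $B_L=\{|x|<L\}$, and $B_L^+=B_L\cap\Omega$. These
are connected open subsets of $\R^n$.
\item[-] $H(t)=\tanh(t/\sqrt2)$, so that $-H''=H-H^3$ and $(H')^2=2W(H)$.
\item[-] $C,c$: positive constants that do not depend on $L$ or
$\varepsilon$.
\end{itemize}

\section{Preliminary estimates}\label{sec:prelim}

By density, a minimizer also minimizes among functions in $H^1\cap L^4$ with
the same trace, and minimality passes to $C^1_{\mathrm{loc}}$ limits. The zero
function does not minimize in large balls, since the first Dirichlet
eigenvalue of $-\Delta-1$ is negative there.

We use the following theorems of Aronson and Weinberger~\cite{AW} and of
Angenent~\cite{Angenent}; see also~\cite[Section~4]{CT10}.

\begin{lemma}\label{lem:liouville}
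Let $w$ satisfy $0\le w\le1$ and $w\not\equiv0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $-\Delta w=w-w^3$ in $\R^n$, then $w\equiv1$.
\item If $-\Delta w=w-w^3$ in $\{x_n>0\}$ and $w$ vanishes continuously on
$\{x_n=0\}$, then $w=H(x_n)$.
\end{enumerate}
\end{lemma}

The next lemma is all that we need about behaviour at infinity. Its proof is
the compactness argument of~\cite[Theorem~1.6]{CT10}.

\begin{lemma}\label{lem:infinity}
If $u\in\M_0$, then
\begin{equation}\label{eq:limit}
u-H(t)\to0\quad\text{and}\quad|\nabla u|^2-2W(u)\to0
\qquad\text{as }|x|\to\infty.
\end{equation}
In addition, $(1+|t|)(|\nabla u|+|D^2u|)$ is bounded in $\R^n$.
\end{lemma}

\begin{proof}
Let $|x_j|\to\infty$. Along a subsequence, $u(x_j+\cdot)$ converges in
$C^2_{\mathrm{loc}}$ to a global minimizer $w$, which cannot vanish
identically on a half-space. If $t(x_j)\to\pm\infty$, then $\pm w\ge0$, and
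$w\equiv\pm1$ by Lemma~\ref{lem:liouville}(i). If $t(x_j)$ is bounded, we may
assume that $t(x_j+\cdot)$ converges to an affine function $\ell$ with
$|\nabla\ell|=1$. Since $f_u\to0$, we have $w\ell\ge0$, and $w=H(\ell)$ by
Lemma~\ref{lem:liouville}(ii). This proves \eqref{eq:limit}.

In particular, $|u|\ge3/4$ on $\{|t|\ge t_0\}$ for some $t_0$. On this set
$y=1-|u|$ satisfies $\Delta y=|u|(1+|u|)y\ge y$. Let $a$ be a point with
$d=|t(a)|-t_0>0$. In the ball of radius $d$ about $a$, the maximum principle
bounds $y$ by $\sum_i\cosh(x_i-a_i)/\cosh(d/\sqrt n)$. Hence
$y\le Ce^{-|t|/\sqrt n}$, and interior estimates give the same decay for
$\nabla u$ and $D^2u$.
\end{proof}

For a ball $B$ and $\varepsilon\in\R$, we say that $v$ is an
\emph{$\varepsilon$-minimizer} in $B$ if it minimizes
\[
\E^\varepsilon(v)=\E(v;B)-\varepsilon\int_Bv\,dx
\]
among functions in $H^1\cap L^4$ with the same trace. The usual exchange of
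maximum and minimum gives a comparison principle.

\begin{lemma}\label{lem:comparison}
For $i=1,2$, let $v_i$ be an $\varepsilon_i$-minimizer in $B$, and suppose
that $v_1\le v_2$ on $\partial B$. If $\varepsilon_1<\varepsilon_2$, then
$v_1\le v_2$ in $B$. If $\varepsilon_1=\varepsilon_2$, then
$\max\{v_1,v_2\}$ is an $\varepsilon_2$-minimizer.
\end{lemma}

\begin{proof}
The functions $\min\{v_1,v_2\}$ and $\max\{v_1,v_2\}$ have the traces of
$v_1$ and $v_2$, respectively. Hence both brackets in the identity
\begin{multline*}
\bigl[\E^{\varepsilon_1}(\min\{v_1,v_2\})-\E^{\varepsilon_1}(v_1)\bigr]
+\bigl[\E^{\varepsilon_2}(\max\{v_1,v_2\})-\E^{\varepsilon_2}(v_2)\bigr]\\
=-(\varepsilon_2-\varepsilon_1)\int_B(v_1-v_2)^+\,dx
\end{multline*}
are nonnegative. Both assertions follow.
\end{proof}

\section{Pointwise estimates in balls}\label{sec:signs}

In this section we set up the forced problem and determine the signs of the
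odd and even parts of its solution and of their derivatives.

\begin{definition}\label{def:admissible}
A smooth, invariant, odd function $\Theta:\R^n\to(-1,1)$ is
\emph{admissible} if
\[
\Theta>0,\qquad\Theta_\rho\ge0,\qquad\Theta_t\ge0,\qquad
-\Delta\Theta\ge\Theta-\Theta^3\qquad\text{in }\Omega.
\]
\end{definition}

One example is $H(\rho)H(t)$; see Lemma~\ref{lem:datum}.

Fix an admissible $\Theta$, a radius $L\ge1$, and $0<\varepsilon\le1$, and
write $B=B_L$, $B^+=B_L^+$. By the direct method, the $\varepsilon$-minimizers
in $B$ with trace $\Theta$ form a nonempty, weakly compact subset of $H^1(B)$.
We let $v=v_{L,\varepsilon}$ be one with the largest integral. Let $M\in(1,2)$
solve $M^3-M=\varepsilon$. Truncation shows that $|v|\le M$, and so
$v\in C^\infty(\overline B)$.

The reflection $\bar v=-v^*$ is a $(-\varepsilon)$-minimizer with the same
trace. The functions
\[
S=\frac{v+\bar v}2,\qquad T=\frac{v-\bar v}2
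\]
satisfy $S=\Theta$ and $T=0$ on $\partial B$, and
\begin{equation}\label{eq:system}
-\Delta S=S(1-S^2-3T^2),\qquad
-\Delta T=T(1-T^2-3S^2)+\varepsilon\qquad\text{in }B.
\end{equation}

\begin{lemma}\label{lem:order-zero}
The function $v$ is invariant, so that $S$ is odd and $T$ is even. Moreover,
$T\ge0$ in $B$, and $0\le S\le\Theta$ in $B^+$.
\end{lemma}

\begin{proof}
Let $\tilde v$ be an $\varepsilon$-minimizer with trace $\Theta$. By
Lemma~\ref{lem:comparison}, so is $\max\{v,\tilde v\}$, and the choice of $v$
gives $\tilde v\le v$. If $\tilde v$ and $v$ have the same integral, they are
therefore equal. This applies to $v$ composed with any element of
$O(m)\times O(m)$, so $v$ is invariant. In particular $v=v^*$ on $\Cone$. It
also applies to the function equal to $\max\{v,v^*\}$ in $B^+$ and to
$\min\{v,v^*\}$ in $B\setminus B^+$, which has the same trace, energy, and
integral as $v$. Thus $S\ge0$ in $B^+$. Lemma~\ref{lem:comparison} gives
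$\bar v\le v$, that is, $T\ge0$.

The remaining bound is a comparison of Brezis--Oswald type~\cite{BO}. By
\eqref{eq:system}, $-\Delta S\le S-S^3$ in $B^+$. We subtract the inequality
for $\Theta$ and test with $y=(S-\Theta)^+\in H^1_0(B^+)$ to get
\[
\int_{B^+}\bigl(|\nabla y|^2+(\Theta^2-1)y^2\bigr)dx
+\int_{B^+}S(S+\Theta)y^2\,dx\le0.
\]
The first integral is nonnegative, because $\Theta$ is a positive
supersolution of $-\Delta+\Theta^2-1$ in $\Omega$. Since $S>\Theta>0$ wherever
$y>0$, it follows that $y=0$.
\end{proof}

The sign pattern below is the one found for entire solutions
in~\cite[Section~5]{LS}. In a ball, it follows from the device of taking
absolute values, familiar from the positivity of first eigenfunctions.

\begin{proposition}[Pointwise estimates]\label{prop:signs}
In $B^+$ we have
\[
S_\rho\ge0,\qquad S_t\ge0,\qquad T_\rho\le0,\qquad T_t\le0.
\]
\end{proposition}

\begin{proof}
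\textbf{STEP 1:} The inequalities hold on $\partial B\cap\Omega$.

The functions $S-\Theta$ and $-T$ are nonpositive in $B^+$ and vanish on
$\partial B$. On $\partial B\cap\Omega$ their gradients are therefore
nonnegative multiples of $x=\rho\nabla\rho+t\nabla t$. The claim follows since
$\rho,t,\Theta_\rho,\Theta_t\ge0$ there.

\medskip
\textbf{STEP 2:} A minimizing property of $\nabla v$.

For $Y\in H^1(B;\R^n)$, let
\[
Q[Y]=\int_B\bigl(|DY|^2+(3v^2-1)|Y|^2\bigr)dx.
\]
Each $\partial_{x_i}v$ lies in the kernel of $-\Delta+3v^2-1$. Hence
\begin{equation}\label{eq:splitting}
Q[\nabla v+Z]=Q[\nabla v]+Q[Z]\qquad\text{for }Z\in H^1_0(B;\R^n).
\end{equation}
We consider fields $Y=y\nabla\rho+z\nabla t$, where $y$ and $z$ are invariant
Lipschitz functions. The field $\nabla v$ is of this form, since $v$ is a
smooth function of $(r,s)$ up to the axes. By Appendix~\ref{app:computations},
such fields belong to $H^1$, and
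\begin{equation}\label{eq:DY}
|DY|^2=|\nabla y|^2+|\nabla z|^2
+\frac{m-1}2\left(\frac{(y+z)^2}{r^2}+\frac{(y-z)^2}{s^2}\right).
\end{equation}
As $v$ is a minimizer, $-\Delta+3v^2-1$ is nonnegative on $H^1_0(B)$. If $y$
and $z$ vanish on $\partial B$, the last term of \eqref{eq:DY} therefore makes
$Q[Y]$ positive unless $Y=0$. By \eqref{eq:splitting}, $\nabla v$ is the only
minimizer of $Q$ among fields of this form with its boundary values.

\medskip
\textbf{STEP 3:} We take absolute values.

Write $y=p_1-q_1$ and $z=p_2-q_2$, where $p_1,q_2$ are odd and $p_2,q_1$ are
even. The fields of Step~2 then correspond bijectively to quadruples
$(p_1,p_2,q_1,q_2)$ of invariant Lipschitz functions on $\overline{B^+}$ with
$p_1=q_2=0$ on $\Cone$. The quadruple of $\nabla v$ is
$(S_\rho,S_t,-T_\rho,-T_t)$. The odd part of $3v^2-1$ is $6ST$. Adding the
contributions of the two halves of $B$, we find
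\begin{align*}
\frac12Q[Y]={}&\sum_{i=1}^2\int_{B^+}
\bigl(|\nabla p_i|^2+|\nabla q_i|^2+V(p_i^2+q_i^2)\bigr)dx
-12\int_{B^+}ST\,(p_1q_1+p_2q_2)\,dx\\
&-(m-1)\int_{B^+}\Bigl(\frac1{s^2}-\frac1{r^2}\Bigr)(p_1p_2+q_1q_2)\,dx,
\end{align*}
where $V=3S^2+3T^2-1+\frac{m-1}2(r^{-2}+s^{-2})$.

In $B^+$ we have $ST\ge0$ and $s<r$. Replacing the four functions by their
absolute values therefore does not increase $Q$, and it preserves the
condition on $\Cone$. For the quadruple of $\nabla v$ it also preserves the
values on $\partial B$, by Step~1. By Step~2, this quadruple is unchanged, so
its entries are nonnegative.
\end{proof}

\section{The relative energy estimate}\label{sec:energy}

We keep the notation of Section~\ref{sec:signs}. In this section we estimate
\begin{equation}\label{eq:P}
P=\frac{W(\bar v)-W(v)}2+\varepsilon S
=S\bigl[\varepsilon+T(1-S^2-T^2)\bigr],
\end{equation}
which is half the difference between the forced potentials of $\bar v$ and
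$v$. Since $0\le T\le M$ and $S^2+T^2=(v^2+\bar v^2)/2\le M^2$, the bracket is
at least $\varepsilon-M(M^2-1)=0$. Thus $P\ge0$ in $B^+$.

\begin{proposition}[Relative energy estimate]\label{prop:energy}
There is a constant $C=C(m)$ such that
\begin{equation}\label{eq:energy}
\int_{B_L^+}P\,\frac{t^3\rho^{-\beta-2}}{\rho^2-t^2}\,dx
\le C\varepsilon L^{\alpha+2}.
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
\mathsf T=\nabla S\otimes\nabla T+\nabla T\otimes\nabla S+eI_n,
\qquad e=P-\nabla S\cdot\nabla T.
\]
Apart from its sign and the forcing term, this is the relative
stress--energy tensor of~\cite[Section~6]{LS}; see also~\cite{Alikakos}. If
we view $P$ as a polynomial in $(S,T)$, then \eqref{eq:system} reads
$-\Delta S=\partial_TP$ and $-\Delta T=\partial_SP$. Consequently
\[
\dv\mathsf T=\Delta S\,\nabla T+\Delta T\,\nabla S+\nabla P=0.
\]
Proposition~\ref{prop:signs} gives $e\ge P\ge0$ in $B^+$.

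Set $g=\rho^{-\beta}$ and
\[
X=g\nabla t-t\nabla g=\rho^{-\beta}\nabla t+\beta t\rho^{-\beta-1}\nabla\rho.
\]
The symmetric part of $DX$ is $gD^2t-tD^2g$. Taking the trace and using
\eqref{eq:laplacian} and \eqref{eq:exponents}, we obtain
\[
\dv X=t\rho^{-\beta}
\left(\frac{(n-2)(\beta-1)}{\rho^2-t^2}-\frac{\beta(\beta+1)}{\rho^2}\right)
=\beta(\beta+1)\frac{t^3\rho^{-\beta-2}}{\rho^2-t^2}.
\]
The Hessians $D^2\rho$ and $D^2t$ annihilate $\nabla S$ and $\nabla T$. Since
$g''>0$ and $S_\rho T_\rho\le0$, it follows that
\begin{equation}\label{eq:divergence}
\dv(\mathsf TX)=-2tg''S_\rho T_\rho+e\dv X\ge P\dv X
\qquad\text{in }B^+\cap\{s>0\}.
\end{equation}

We integrate \eqref{eq:divergence} over $B^+\cap\{s>\sigma\}$ for small
$\sigma>0$. The boundary has three parts, with outer normal $\nu$.

On $\Cone$, parity gives $S=S_\rho=T_t=0$, and hence $e=0$. So
$\mathsf TX\cdot\nu=-g(2S_tT_t+e)=0$.

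On $\{s=\sigma\}$, the tensor is bounded and $|X|\le Cr^{-\beta}$. For fixed
$L$ and $\varepsilon$, the flux is at most a constant times
\[
\sigma^{m-1}\int_\sigma^Lr^{m-1-\beta}\,dr
\le\sigma\int_0^Lr^{\alpha}\,dr,
\]
which tends to zero with $\sigma$.

On $\partial B$, we have $T=0$, $\nabla T=T_\nu\nu$, and
$e=\varepsilon\Theta-S_\nu T_\nu$. Moreover $T_\nu\le0$ and
$X\cdot\nabla S\ge0$. Therefore
\[
\mathsf TX\cdot\nu=T_\nu\,X\cdot\nabla S+\varepsilon\Theta\,X\cdot\nu
\le C\varepsilon L^{-\beta}.
\]

Letting $\sigma\to0$, we conclude that
$\int_{B^+}P\dv X\,dx\le C\varepsilon L^{n-1-\beta}$. This is
\eqref{eq:energy}, because $n-1-\beta=\alpha+2$.
\end{proof}

The existence part of the theorem follows at once.

\begin{corollary}\label{cor:existence}
There is an admissible global minimizer $U$. In particular, $U\in\M_0$.
\end{corollary}

\begin{proof}
Take $\Theta=H(\rho)H(t)$ and fix $L$. Along a sequence $\varepsilon\to0$,
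the functions $v_{L,\varepsilon}$ converge in $C^2(\overline{B_L})$ to a
minimizer $U_L$ of $\E$ with trace $\Theta$. Let $S$ and $T$ now denote its
odd and even parts. The strong maximum principle gives $|U_L|<1$, so that
$S^2+T^2<1$. Applied to the first equation in \eqref{eq:system}, it also gives
$S>0$ in $B_L^+$. By \eqref{eq:energy}, $ST(1-S^2-T^2)=0$ in $B_L^+$, and so
$T=0$. Thus $U_L=S$ is odd, and $U_L$, $\partial_\rho U_L$, $\partial_tU_L$
are nonnegative in $B_L^+$.

Along a sequence $L\to\infty$, the functions $U_L$ converge in
$C^2_{\mathrm{loc}}$ to an invariant, odd global minimizer $U$ with
$0\le U\le1$ and $U_\rho,U_t\ge0$ in $\Omega$. Since $U\not\equiv0$, the
strong maximum principle gives $0<U<1$ in $\Omega$. Hence $U$ is admissible,
and it satisfies Definition~\ref{def:moduli} with $f_U=0$.
\end{proof}

\emph{From now on we fix this $U$, and $v_{L,\varepsilon}$ always has the
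boundary datum $\Theta=U$.} By Lemma~\ref{lem:comparison},
\begin{equation}\label{eq:sandwich}
\bar v_{L,\varepsilon}\le U\le v_{L,\varepsilon}\qquad\text{in }B_L.
\end{equation}
The difference $v_{L,\varepsilon}-U$ vanishes on $\partial B_L$, and both it
and its Laplacian are uniformly bounded. Interior and boundary gradient
estimates therefore give $|\nabla v_{L,\varepsilon}|\le C$ in
$\overline{B_L}$.

\begin{corollary}\label{cor:convergence}
If $L_j\to\infty$ and $\varepsilon_jL_j^{\alpha+2}\to0$, then
$v_j=v_{L_j,\varepsilon_j}$ converges to $U$ locally uniformly.
\end{corollary}

\begin{proof}
Suppose that a subsequence converges locally uniformly to $w$. Then
$-1\le\bar w\le U\le w\le1$. By \eqref{eq:P} and \eqref{eq:energy},
$W(\bar w)=W(w)$ in $\Omega$, so $|\bar w|=w>0$ there. As $\Omega$ is
connected, either $\bar w=w$ in $\Omega$ or $\bar w<0$ in $\Omega$. In the
first case $\bar w=w=U$ in $\Omega$, which means that $w=U$ in $\R^n$.

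To rule out the second case, we work in the $(\rho,t)$-plane. At any given
point of the ray $\{t=\rho/2>0\}$, the function $\bar v_j$ is negative for
large $j$, while it is positive where the ray meets $\partial B_{L_j}$. So it
has a zero $\xi_j$ on the ray, with $|\xi_j|\to\infty$. By the gradient bound,
there are discs $D_j$ of a fixed radius, centred at $\xi_j$, such that
$|\bar v_j|\le1/2$ on $D_j\cap\overline{B_{L_j}}$. By \eqref{eq:limit},
$U\to1$ uniformly on $D_j$. Since $\bar v_j=U$ on $\partial B_{L_j}$, the disc
$D_j$ lies inside $B_{L_j}$ for large $j$. Also $v_j\to1$ on $D_j$, because
$U\le v_j\le1+o(1)$. Hence $2P\ge W(1/2)-o(1)$ on $D_j$.

The volume element is $c(\rho^2-t^2)^{m-1}d\rho\,dt$. Its density, multiplied
by the weight in \eqref{eq:energy}, is positive on the ray and homogeneous of
degree $n-3-\beta=\alpha$. The left-hand side of \eqref{eq:energy} is thus at
least $c|\xi_j|^\alpha$, whereas the right-hand side tends to zero. This is a
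contradiction.
\end{proof}

\section{Ordering property}\label{sec:ordering}

In this section we show that a forcing of size $o(L^{-\alpha-2})$ lifts
$v_{L,\varepsilon}$ above a given element of $\M_0$. Let
\[
A_L=\{L/4<|x|<3L/4\}.
\]
We first measure how far the forcing moves the nodal set.

\begin{lemma}\label{lem:displacement}
There are constants $C_0$ and $L_0$ with the following property. If
$L\ge L_0$, $0<\delta\le1$, and $\varepsilon=C_0\delta L^{-2}$, then
$v_{L,\varepsilon}>0$ on $\overline{A_L}\cap\{t=-\delta\}$.
\end{lemma}

\begin{proof}
We deform $U$ into a subsolution. In this proof $\nabla$, $D$, and $\Delta_0$
are the flat operators of the plane with coordinates $\xi=(\rho,t)$. By
\eqref{eq:laplacian}, the Laplacian of $\R^n$ is
$\Delta=\Delta_0+b\cdot\nabla$, where $b$ is smooth and homogeneous of degree
$-1$ in $\{|t|<\rho\}$.

Fix $\zeta_1\in C_c^\infty(\{|t|<\rho,\ |\xi|<1\})$ equal to $1$ near the
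segment $[1/4,3/4]\times\{0\}$. For $0\le\sigma\le1$, set
\[
\zeta(\xi)=\zeta_1(\xi/L),\qquad X=\zeta\nabla t-t\nabla\zeta,\qquad
\Phi=\mathrm{id}+\sigma X,\qquad w_\sigma=U\circ\Phi.
\]
The field $X$ is a fixed function of $\xi/L$, so $|D^kX|\le CL^{-k}$ for
$k=0,1,2$. Its support is at distance at least $cL$ from $\{|t|=\rho\}$. For
large $L$, then, $w_\sigma$ is a smooth invariant function on $\R^n$, equal to
$U$ outside a compact subset of $B_L$ that does not depend on $\sigma$. The
chain rule gives
\begin{align*}
\Delta w_\sigma-(\Delta U)\circ\Phi
={}&\bigl(D\Phi\,D\Phi^{\top}-I\bigr):(D^2U)\circ\Phi\\
&+\bigl(\sigma\Delta_0X+\sigma\,DX\,b+b-b\circ\Phi\bigr)
\cdot(\nabla U)\circ\Phi.
\end{align*}
Within bounded distance of the support of $X$ we have $|b|\le CL^{-1}$ and
$|Db|\le CL^{-2}$. The vector in the second line is therefore
$O(\sigma L^{-2})$. The symmetric part of $DX$ is $-tD^2\zeta$, and so
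\[
D\Phi\,D\Phi^{\top}-I=-2\sigma tD^2\zeta+\sigma^2DX\,DX^{\top}
=O\bigl(\sigma(1+|t|)L^{-2}\bigr).
\]
Since $\Phi$ moves points by a bounded distance, Lemma~\ref{lem:infinity}
shows that $(1+|t|)\,|(D^2U)\circ\Phi|$ is bounded. Finally,
$(\Delta U)\circ\Phi=w_\sigma^3-w_\sigma$. We conclude that
\[
-\Delta w_\sigma-w_\sigma+w_\sigma^3\le C_1\sigma L^{-2}
\]
with $C_1>0$ independent of $\sigma$ and $L$. We take $C_0=2C_1$, and $L_0$ so
large that the above applies and $C_0L_0^{-2}\le1$.

We now slide. Write $v=v_{L,\varepsilon}$. The set of $\sigma\in[0,\delta]$
for which $w_\sigma\le v$ in $B_L$ is closed, and it contains $0$ by
\eqref{eq:sandwich}. For $\sigma$ in this set, an interior contact point would
give
\[
\varepsilon=-\Delta v-v+v^3\le-\Delta w_\sigma-w_\sigma+w_\sigma^3
\le\varepsilon/2.
\]
Hence $w_\sigma<v$ in $B_L$. As the deformation has compact support, the set
is also open in $[0,\delta]$. Therefore $w_\delta<v$ in $B_L$. If $L_0$ is
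large, then $X=\nabla t$ on $\overline{A_L}\cap\{t=-\delta\}$, and there
$w_\delta=U(\rho,0)=0$.
\end{proof}

Next we pass from an ordering of nodal sets to an ordering of functions. For
entire solutions, a principle of this kind was proved by Lee and
Lee~\cite{LL}. We need a local version, in which the forcing absorbs the error
from the localization. The polynomial $1+3z-2z^2$ in its proof is taken
from~\cite[Section~2]{LS}.

\begin{proposition}\label{prop:ordering}
Let $u\in\M_0$. For large $L$ one can choose $\varepsilon=\varepsilon(L)>0$ so
that $\varepsilon L^{\alpha+2}\to0$ as $L\to\infty$ and
\[
u\le v_{L,\varepsilon}\qquad\text{in }B_{L/2}.
\]
\end{proposition}

\begin{proof}
Set
\[
\delta=L^{-3}+\sup_{\rho\ge L/8}|f_u|,\qquad
\varepsilon=C_0\delta L^{-2},\qquad v=v_{L,\varepsilon}.
\]
Since $u\in\M_0$ and $\alpha\le2$, we have $\delta=o(L^{-\alpha})$, and so
$\varepsilon L^{\alpha+2}\to0$. Let $G=A_L\cap\{u>v\}$. By
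Lemma~\ref{lem:comparison}, applied in $B_{L/2}$, it is enough to show that $G$
does not meet $\partial B_{L/2}$. We have
\[
\mathcal L(u-v)=-\varepsilon,\qquad\text{where }
\mathcal L=-\Delta+u^2+uv+v^2-1.
\]
Below, $o(1)$ denotes quantities that tend to zero uniformly on $\overline G$
as $L\to\infty$.

\medskip
\textbf{STEP 1:} A positive strict supersolution of $\mathcal L$ on
$\overline G$.

On $\overline{A_L}$ we have $\rho\ge|x|/\sqrt2>L/8$. The choice of $\delta$
and Lemma~\ref{lem:displacement} give $u<0<v$ on
$\overline{A_L}\cap\{t=-\delta\}$, so $\overline G$ avoids $\{t=-\delta\}$.
Hence $z=U\sgn(t+\delta)$ is a smooth solution of \eqref{eq:AC} near
$\overline G$. It satisfies $-C\delta\le z\le1$, because $U$ is Lipschitz and
has the sign of $t$.

By \eqref{eq:sandwich} and \eqref{eq:limit}, $U\le v\le u\le U+o(1)$ on
$\overline G$. Thus $\mathcal L=-\Delta+3z^2-1+o(1)$. Also
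$|\nabla z|^2=\frac12(1-z^2)^2+o(1)$ by \eqref{eq:limit}. For
$\phi=1+3z-2z^2$ we get
\begin{align*}
\mathcal L\phi
&=(3-4z)(z-z^3)+4|\nabla z|^2+(3z^2-1)\phi+o(1)\\
&=1-3z^2+6z^3+o(1).
\end{align*}
For $0\le z\le1$, we have $1+3z-2z^2\ge1$ and $1-3z^2+6z^3\ge8/9$. For large
$L$, therefore,
\[
\phi\ge\tfrac12,\qquad\mathcal L\phi\ge\tfrac12,\qquad
\phi+|\nabla\phi|\le C\qquad\text{on }\overline G.
\]

\medskip
\textbf{STEP 2:} Localization at $\partial B_{L/2}$.

For $0<\mu\le1$, let
\[
\eta=\varepsilon\bigl[\cosh\bigl(\mu(|x|-L/2)\bigr)-1\bigr]\ge0.
\]
Then $|\nabla\eta|+|\Delta\eta|\le C\mu(\eta+\varepsilon)$ in $A_L$. We can
thus fix $\mu$, independently of $L$, so that
\[
\mathcal L(\eta\phi)\ge\frac\eta2-C\mu(\eta+\varepsilon)
\ge-\frac\varepsilon2\qquad\text{in }G.
\]
The function $y=u-v-\eta\phi$ then satisfies $\mathcal Ly<0$ in $G$. At a
point of $\partial G$, either $u=v$ or the point lies on $\partial A_L$. On
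$\partial A_L$ we have $\eta\ge C_0L^{-5}(\cosh(\mu L/4)-1)\to\infty$, while
$u-v\le2$. So $y\le0$ on $\partial G$ for large $L$.

Suppose that $\kappa=\max_{\overline G}y/\phi$ is positive. Then
$y-\kappa\phi$ attains its maximum value $0$ at a point of $G$, where
$\mathcal L(y-\kappa\phi)\ge0$. This contradicts
$\mathcal Ly<0<\mathcal L\phi$. Hence $0<u-v\le\eta\phi$ in $G$. Since
$\eta=0$ on $\partial B_{L/2}$, the set $G$ does not meet this sphere.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $U$ of Corollary~\ref{cor:existence} belongs to $\M_0$ and has
the stated symmetries and signs. Let $u\in\M_0$. By
Proposition~\ref{prop:ordering}, $u\le v_{L,\varepsilon(L)}$ in $B_{L/2}$ for
large $L$, where $\varepsilon(L)L^{\alpha+2}\to0$. By
Corollary~\ref{cor:convergence}, $v_{L,\varepsilon(L)}\to U$ locally uniformly
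as $L\to\infty$. Hence $u\le U$ in $\R^n$.

The reflection $\bar u=-u^*$ also belongs to $\M_0$, with
$f_{\bar u}(\rho,\theta_1,\theta_2)=-f_u(\rho,\theta_2,\theta_1)$. So
$\bar u\le U$ as well, which says that $u\ge\bar U=U$. Therefore $u=U$.
\end{proof}

\appendix

\section{Auxiliary computations}\label{app:computations}

\subsection{Coordinates}
On $\{rs>0\}$, the vectors $\nabla r=(\theta_1,0)$ and
$\nabla s=(0,\theta_2)$ are orthonormal, and hence so are $\nabla\rho$ and
$\nabla t$. The matrices $rD^2r$ and $sD^2s$ are the orthogonal projections
onto $\theta_1^\perp\times\{0\}$ and $\{0\}\times\theta_2^\perp$, each of rank
$m-1$. In particular, $D^2\rho$ and $D^2t$ annihilate the gradient of every
invariant function. Since $2rs=\rho^2-t^2$, the volume element for invariant
integrands is $c(\rho^2-t^2)^{m-1}d\rho\,dt$, and for invariant $f$,
\begin{equation}\label{eq:laplacian}
\Delta f=f_{\rho\rho}+f_{tt}+b\cdot(f_\rho,f_t),\qquad
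b=\frac{n-2}{\rho^2-t^2}\,(\rho,-t).
\end{equation}

As $m\ge3$, the functions $r^{-2}$ and $s^{-2}$ are locally integrable, and
the bounded fields $\nabla r$ and $\nabla s$ belong to $H^1_{\mathrm{loc}}$.
If $y,z$ are invariant and Lipschitz, it follows that
\[
Y=y\nabla\rho+z\nabla t=a_1\nabla r+a_2\nabla s,\qquad
a_1=\frac{y+z}{\sqrt2},\quad a_2=\frac{y-z}{\sqrt2},
\]
belongs to $H^1$ on balls. The four terms of
\[
DY=\nabla r\otimes\nabla a_1+\nabla s\otimes\nabla a_2+a_1D^2r+a_2D^2s
\]
are mutually orthogonal, which gives \eqref{eq:DY}.

\subsection{An explicit admissible function}
The following supersolution appears in~\cite[Section~2]{LWWstab}, and in the
plane it goes back to Schatzman~\cite{Schatzman}. We repeat the verification.

\begin{lemma}\label{lem:datum}
The function $\Theta=H(\rho)H(t)$ is admissible.
\end{lemma}

\begin{proof}
We have $\Theta=(\cosh r-\cosh s)/(\cosh r+\cosh s)$, so $\Theta$ is smooth in
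$\R^n$. It is invariant and odd, and $\Theta$, $\Theta_\rho$, $\Theta_t$ are
positive in $\Omega$. The function
$k(\tau)=\tau H'(\tau)/H(\tau)=\sqrt2\tau/\sinh(\sqrt2\tau)$ decreases on
$(0,\infty)$. By \eqref{eq:laplacian}, for $0<t<\rho$,
\[
\frac{-\Delta\Theta-\Theta+\Theta^3}{\Theta}
=\bigl(1-H(\rho)^2\bigr)\bigl(1-H(t)^2\bigr)
+(n-2)\frac{k(t)-k(\rho)}{\rho^2-t^2}\ge0.
\]
The inequality extends to all of $\Omega$ by continuity.
\end{proof}

\end{document}
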